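\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ann}{ann}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mf}{\mathfrak}

\begin{document}

\title{Projective generators for equivariant $\dd$-modules via semi-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Gunningham and Raskin proved that, for a reductive group acting on a smooth affine variety, the category of equivariant $\dd$-modules is generated by a single module induced from a finite dimensional representation. We give a short, elementary proof by Noetherian induction on the ideals stable under a Borel subgroup. Beyond basic homological algebra, it uses only the Lie--Kolchin theorem and Kostant's computation of $\mf n$-cohomology.
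\end{abstract}

\maketitle

\section{Introduction}

Fix a complex reductive group $G$, not necessarily connected, acting on a smooth affine variety $X$. Write $A=\C[X]$, let $\dd_X$ be the ring of differential operators on $A$, and let $\nu\colon \mf g\to\Der(A)\subset\dd_X$ be the derivative of the action. An object of the category $\QCoh(\dd_X,G)$ of strongly equivariant modules is a left $\dd_X$-module $M$ with a rational action of $G$, such that $\dd_X\otimes M\to M$ is equivariant and each $\xi\in\mf g$ acts on $M$ as $\nu(\xi)$.

\subsection{Induced modules}

We write $V\in\Rep(G)$ to mean that $V$ is a finite dimensional representation. The induced module $\cP_X(V)=\dd_X\otimes_{\mathcal U\mf g}V$, with its diagonal $G$-action, satisfies
\begin{equation}\label{eq:adj}
\Hom_{(\dd_X,G)}(\cP_X(V),M)=\Hom_G(V,M).
\end{equation}
The right hand side is exact in $M$ and commutes with direct sums, so $\cP_X(V)$ is compact and projective. A projective object is a generator precisely when it has a non-zero map to every non-zero object. Thus $\cP_X(V)$ generates if and only if $\Hom_G(V,M)=0$ forces $M=0$.

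\subsection{Main result}

Our aim is a new proof of the main theorem of \cite{BGR}.

\begin{thm}[{\cite[Theorem 1.4]{BGR}}]\label{thm:main}
For some $V\in\Rep(G)$, the module $\cP_X(V)$ is a compact projective generator of $\QCoh(\dd_X,G)$.
\end{thm}

The idea is to restrict $M$ to closed subschemes that are stable under a Borel subgroup $B$, and not only to those stable under $G$. There are then enough semi-invariant functions to cut down by one equation at a time. By induction, these functions act invertibly on the Tor groups computing the restriction. We can therefore translate the weight of a semi-invariant vector by any element of the lattice generated by their weights. Strong equivariance confines this weight to finitely many cosets of the lattice, so it can be moved into a fixed finite set. Kostant's theorem converts this into a finite set of representations of $G$.

\subsection{Earlier work}

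In \cite{BGR}, Theorem~\ref{thm:main} is deduced from the existence of a compact generator of the equivariant derived category. That generator is glued along a stratification, obtained either from Luna's slice theorem and Hesselink's stratification of the nullcone, or from the structure theory of stacks in \cite{DG}. The authors also give arguments avoiding derived categories for tori and for visible actions, both of which rely on Luna's theorem. The proof below treats all $G$ and $X$ without any of these tools. The derived statement for $X$ then follows formally; see Remark~\ref{rem:derived}. We do not treat the separate theorem of \cite{BGR} on general Artin stacks.

Induction over closed subvarieties is already the plan of \cite{BGR}, and their proof for tori \cite[Section 6]{BGR} also moves weights into a set of coset representatives. Our Noetherian induction is an equivariant form of the standard proof that a non-zero complex over a Noetherian ring has a non-zero derived fibre; compare \cite[Lemma 2.12]{Neeman}. Detecting isotypic components by $\mf n$-cohomology is familiar from work on lowest $K$-types \cite{Vogan}. Lemma~\ref{lem:slice} is an infinitesimal form of Rosenlicht's theorem \cite{Rosenlicht} for unipotent groups. We prove it by the classical method of local slices, with semi-invariant denominators as in \cite{Kemper}.

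\section{Restriction to Borel-stable subschemes}

\subsection{Background and notation}

If $V$ is a finite dimensional representation of the identity component $G^\circ$, then $\Ind_{G^\circ}^GV$ is finite dimensional and $\Hom_G(\Ind_{G^\circ}^GV,M)=\Hom_{G^\circ}(V,M)$. Hence Theorem~\ref{thm:main} for $G^\circ$ implies it for $G$, and we assume throughout the proof that $G$ is connected.

Fix a maximal torus $T$ in a Borel subgroup $B$. Write $\mf b=\mf t\oplus\mf n$, with $\mf n$ the Lie algebra of the unipotent radical, and put $r=\dim\mf n$. Let $P\subset\mf t^*$ be the character lattice of $B$. A \emph{semi-invariant} of weight $\lambda\in P$ in a rational $B$-module $L$ is a non-zero vector on which $B$ acts by $\lambda$. The semi-invariants span $L^{\mf n}$. By the Lie--Kolchin theorem, every non-zero $L$ contains one.

The letter $M$ always denotes an object of $\QCoh(\dd_X,G)$.

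\begin{defn}
A statement holds \emph{for $M\gg0$} if there is a $V\in\Rep(G)$ such that it holds for every $M$ with $\Hom_G(V,M)=0$.
\end{defn}

Finitely many statements that each hold for $M\gg0$ hold simultaneously for $M\gg0$: take the direct sum of the representations. Theorem~\ref{thm:main} says that $M=0$ for $M\gg0$.

For the rest of this section, let $I\subset A$ be a $B$-stable ideal and $R=A/I$. Any finitely generated $B$-equivariant $A$-module is generated by a finite dimensional $B$-submodule. We may therefore fix a $B$-equivariant free resolution
\[
F_\bullet\to R,\qquad F_j=A\otimes E_j,
\]
possibly infinite, in which each $E_j$ is a finite dimensional $B$-module. This makes
\[
\Tor_i(R,M):=\Tor_i^A(R,M)=H_i(E_\bullet\otimes M)
\]
a $B$-equivariant $R$-module. It is zero for $i>\dim X$, since $X$ is smooth.

\subsection{The top Tor group}

\begin{lem}\label{lem:top}
Fix $\lambda\in P$. For $M\gg0$, the non-zero group $\Tor_i(R,M)$ of highest degree, if there is one, contains no semi-invariant of weight $\lambda$.
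\end{lem}

\begin{proof}
For a rational $B$-module $L$, put $H^q(L)=H^q(\mf n,L)^T$. These functors have long exact sequences, commute with direct sums and vanish for $q>r$, and $H^0(L)=L^B$.

Kostant's theorem \cite[Theorem 5.14]{Kostant} says that the $\mf n$-cohomology of the irreducible $G$-module of highest weight $\eta$ has weights $w(\eta+\rho)-\rho$, where $w$ runs over the Weyl group and $\rho$ is half the sum of the positive roots. A given weight therefore occurs for only finitely many $\eta$. So for each $\mu\in P$, the space $H^*(\C_\mu\otimes M)=H^*(\mf n,M)_{-\mu}$ is zero for $M\gg0$.

Consider the complex $C_\bullet=\C_{-\lambda}\otimes E_\bullet\otimes M$. Each $E_j$ has a finite filtration by characters, so for $M\gg0$ we have
\begin{equation}\label{eq:van}
H^*(C_j)=0\qquad\text{for all } j\le\dim X+r.
\end{equation}
Let $i\le\dim X$ be the highest degree in which $C_\bullet$ has homology, and write $K_j\subset Z_j\subset C_j$ for the boundaries and cycles. The sequences $0\to K_{j+1}\to C_{j+1}\to K_j\to0$ are exact for $j\ge i$, so \eqref{eq:van} gives
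\[
H^1(K_i)\cong H^2(K_{i+1})\cong\cdots\cong H^{r+1}(K_{i+r})=0.
\]
Hence $Z_i^B$ surjects onto $(Z_i/K_i)^B=(\C_{-\lambda}\otimes\Tor_i(R,M))^B$. But $Z_i^B\subset C_i^B=0$.
\end{proof}

\subsection{Relations among vector fields}

The next lemma is where strong equivariance enters.

\begin{lem}\label{lem:relation}
Let $a_k\in R$ and $\xi_k\in\mf b$ be such that $\sum_ka_k\xi_k$ is zero as a derivation of $R$. Then $\sum_ka_k\xi_k$ acts by zero on $\Tor_i(R,M)$, for all $i$ and all $M$.
\end{lem}

\begin{proof}
Lift the $a_k$ to $A$. For any left $\dd_X$-module $N$, equivariant or not, let $\xi\in\mf b$ act on the complex $F_\bullet\otimes_AN$ by
\[
\xi(p\otimes n)=\xi p\otimes n+p\otimes\nu(\xi)n.
\]
This is well defined by the Leibniz rule, and it commutes with the differential. When $N=M$, it is the derivative of the $B$-action, by strong equivariance. Thus $\Theta=\sum_ka_k\xi_k$ is an endomorphism of the complex of vector spaces $F_\bullet\otimes_AN$, natural in $N$. We show by induction on $i$ that it kills $\Tor_i(R,N)$ for every $N$.

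On $\Tor_0(R,N)=N/IN$, it is induced by the vector field $\sum_ka_k\nu(\xi_k)$, which maps $A$ into $I$. As $\Omega^1_A$ is finitely generated and projective, this vector field lies in $\Hom_A(\Omega^1_A,I)=I\Der(A)$. It therefore maps $N$ into $IN$.

For $i>0$, choose an exact sequence $0\to N'\to Q\to N\to0$ with $Q$ a free $\dd_X$-module. Since $\dd_X$ is flat over $A$, the connecting map $\Tor_i(R,N)\to\Tor_{i-1}(R,N')$ is injective. It commutes with $\Theta$ by naturality, and $\Theta$ kills its target by induction.
\end{proof}

The relations we need are supplied by the following lemma. Write $R\mf n\subset\Der(R)$ for the $R$-span of the derivations coming from $\mf n$.

\begin{lem}\label{lem:slice}
Suppose that $R\ne0$ and that no semi-invariant of $R$ is a zero divisor. If $\theta\in\Der(R)$ vanishes on $R^{\mf n}$, then $f\theta\in R\mf n$ for some semi-invariant $f\in R$.
\end{lem}

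\begin{proof}
Choose a basis $e_1,\dots,e_r$ of $\mf n$ such that the span of $e_1,\dots,e_i$ is $B$-stable for each $i$. Let $R_i\subset R$ be the common kernel of $e_1,\dots,e_i$. These are $B$-stable subalgebras, with $R_0=R$ and $R_r=R^{\mf n}$. It suffices to prove the following claim: if a derivation $\delta$ vanishes on $R_i$, then some $\delta'\in g\delta+Re_i$, with $g$ a semi-invariant, vanishes on $R_{i-1}$. Indeed, starting from $\theta$ and applying this for $i=r,\dots,1$ gives $0\in f\theta+R\mf n$, where $f$ is the product of the elements $g$.

If $R_{i-1}=R_i$, take $\delta'=\delta$. Otherwise $e_i(R_{i-1})$ is a non-zero $B$-submodule of $R$, so it contains a semi-invariant $g=e_i(s)$ with $s\in R_{i-1}$. Note that $g\in R^{\mf n}\subset R_i$. The derivation
\[
\delta'=g\delta-\delta(s)e_i
\]
kills $R_i$ and $s$. Now $e_i$ is locally nilpotent, so each $a\in R_{i-1}$ satisfies $e_i^{k+1}(a)=0$ for some $k\ge0$. Then $e_i^k(a)\in R_i$, and the element
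\[
a'=k!\,g^ka-e_i^k(a)s^k\in R_{i-1}
\]
satisfies $e_i^k(a')=0$. By induction on $k$ we have $0=\delta'(a')=k!\,g^k\delta'(a)$, and so $\delta'(a)=0$.
\end{proof}

\section{Construction of the generator}

\subsection{Proof of Theorem \ref{thm:main}}

Since $\Tor_0(A,M)=M$, the theorem is the case $I=0$ of the following statement.

\begin{prop}
Let $I\subset A$ be a $B$-stable ideal. Then $\Tor_*(A/I,M)=0$ for $M\gg0$.
\end{prop}

\begin{proof}
By Noetherian induction, assume the result for all strictly larger $B$-stable ideals. We may also assume that $R=A/I$ is non-zero. For a semi-invariant $f\in R$, the ideals $\ann(f)$ and $fR\neq0$ are $B$-stable, and there is an exact sequence
\[
0\longrightarrow R/\ann(f)\stackrel{f}{\longrightarrow}R\longrightarrow R/fR\longrightarrow0.
\]
If $\ann(f)\ne0$ for some $f$, then the inductive hypothesis applies to both outer terms, and we are done. So assume that no semi-invariant is a zero divisor. The same sequence then shows:
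\begin{equation}\label{eq:inv}
\text{each fixed semi-invariant $f\in R$ acts bijectively on $\Tor_*(R,M)$ for $M\gg0$.}
\end{equation}

Let $\Lambda\subset P$ be the subgroup generated by the weights of the semi-invariants of $R$, and let $\Lambda^\perp\subset\mf t$ be its annihilator. The characters vanishing on $\Lambda^\perp$ form the group $\overline\Lambda=P\cap\Q\Lambda$, in which $\Lambda$ has finite index. We make three finite choices, all independent of $M$:
\begin{itemize}
\item representatives $\lambda_1,\dots,\lambda_l$ for $\overline\Lambda/\Lambda$;
\item semi-invariants $h_1,\dots,h_m\in R$ whose weights generate $\Lambda$;
\item a basis $\xi_1,\dots,\xi_n$ of $\Lambda^\perp$, and semi-invariants $f_1,\dots,f_n\in R$ with $f_k\xi_k\in R\mf n$.
\end{itemize}
The last choice is possible by Lemma~\ref{lem:slice}, because $\xi_k$ kills every semi-invariant of $R$ and hence kills $R^{\mf n}$.

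By \eqref{eq:inv} and Lemma~\ref{lem:top}, the following hold for $M\gg0$. All the $h_j$ and $f_k$ act bijectively on $\Tor_*(R,M)$, and the top non-zero Tor group has no semi-invariant with weight among $\lambda_1,\dots,\lambda_l$. Suppose that $\Tor_*(R,M)\ne0$ for such an $M$. Let $L$ be the top non-zero group, and pick a semi-invariant $v\in L$, of weight $\lambda$ say.

Since $\mf n$ kills $v$ and $f_k\xi_k\in R\mf n$, Lemma~\ref{lem:relation} gives
\[
\lambda(\xi_k)f_kv=f_k\xi_kv=0.
\]
As $f_kv\neq0$, we get $\lambda(\xi_k)=0$ for all $k$, that is, $\lambda\in\overline\Lambda$. On the other hand, for any integers $c_1,\dots,c_m$, the vector $h_1^{c_1}\cdots h_m^{c_m}v$ is a semi-invariant of $L$. The weights of these vectors fill the coset $\lambda+\Lambda$, which contains one of $\lambda_1,\dots,\lambda_l$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:derived}
Theorem~\ref{thm:main} implies its derived analogue \cite[Theorem 1.5]{BGR}. Let $\mathbf P_X(V)$ be the object of the equivariant derived category of left $\dd$-modules induced from $\mathcal O_X\otimes V$. Since $X$ is affine and $G$ is reductive, adjunction gives
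\[
\Hom(\mathbf P_X(V),\mathscr M[k])=\Hom_G(V,\mathcal H^k(\mathscr M))
\]
for every object $\mathscr M$, where $\mathcal H^k(\mathscr M)\in\QCoh(\dd_X,G)$ is its $k$th cohomology. By \eqref{eq:adj}, if $\cP_X(V)$ generates the abelian category, then $\mathbf P_X(V)$ is a compact generator of the derived category.
\end{remark}

\subsection*{Example}

Let $G=B=\C^\times$ act on $A=\C[x]$, with $x$ of weight $a>0$. The induction visits two proper ideals. For $I=(x)$ we have $\overline\Lambda=0$, and the Tor groups are computed by $x\colon\C_a\otimes M\to M$. They vanish once $M$ omits the weights $0$ and $-a$. For $I=0$ we have $\Lambda=a\Z$ and $\overline\Lambda=\Z$, and we take $h_1=x$ and the representatives $0,\dots,a-1$. The proof therefore yields
\[
V=\C_{-a}\oplus\C_0\oplus\C_1\oplus\cdots\oplus\C_{a-1},
\]
which gives the generator found by direct calculation in \cite[Section 6]{BGR}.

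\begin{thebibliography}{9}

\bibitem{BGR}
G.~Bellamy, S.~Gunningham and S.~Raskin, \emph{Projective generation for equivariant $D$-modules}, arXiv:1905.05073.

\bibitem{DG}
V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013), 149--294.

\bibitem{Kemper}
G.~Kemper, \emph{Quotients by connected solvable groups}, arXiv:1712.03838.

\bibitem{Kostant}
B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. (2) \textbf{74} (1961), 329--387.

\bibitem{Neeman}
A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Rosenlicht}
M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. \textbf{78} (1956), 401--443.

\bibitem{Vogan}
D.~A. Vogan, Jr., \emph{The algebraic structure of the representations of semisimple Lie groups I}, Ann. of Math. (2) \textbf{109} (1979), 1--60.

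\end{thebibliography}

\end{document}
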